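\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\bz}{\bm{\zeta}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bv}{\bm{v}}
\newcommand{\hp}{\widehat{\pi}}
\newcommand{\hq}{\widehat{q}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\av}{\mathop{\rm av}}

\begin{document}

\title{Exact Decoding Error Exponent of Gallager's Code near the Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay of the block error rate with the code length is determined exactly
for Gallager's regular codes under maximum likelihood decoding on the binary
symmetric channel. For every finite connectivity $3\le C<K$, and all flip
rates in an interval ending at the threshold, we prove that the error exponent
of the expurgated ensemble exists and is a min--max of the replica symmetric
functional. The replica estimate of Gallager's bound thereby becomes an
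equality for the error rate itself. Replica symmetry, uniqueness of the saddle
point and large connectivity are not assumed. The proof is an interpolation
that stays inside the metastable non-ferromagnetic phase.
\end{abstract}
\maketitle

Statistical physics has supplied Information Theory (IT) with many precise
predictions on sparse graph codes, and those that concern typical noise have
gradually become theorems. Predictions about rare noise have been more
resistant, although rare events decide how reliable a code is below its
threshold. In this Letter we prove one of them near the threshold: the replica
formula for the error exponent of Gallager's code. We obtain matching upper
and lower bounds on the error rate, at every finite connectivity.

A linear code of length $M$ is specified by a parity check matrix $H$. A
Binary Symmetric Channel (BSC) adds a noise vector $\bz$, drawn from the
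distribution $P$ in which each bit is flipped independently with probability
$p$. Maximum likelihood (ML) decoding selects the most probable vector with
the observed syndrome $H\bz$, and the block error rate $P_E$ is the
probability that this is not $\bz$. For good codes $P_E$ falls exponentially
with $M$, and one would like to know the exponent.

The standard starting point is Gallager's inequality~\cite{GallagerBook},
\begin{equation}
P_E\le\sum_{\bz}P^{\frac1{1+\rho}}(\bz)
\Big(\sum_{\bn\ne\bz:\ H\bn=H\bz}P^{\frac1{1+\rho}}(\bn)\Big)^{\rho},
\qquad \rho>0 .
\label{eq:gallager}
\end{equation}
For sparse matrices, the IT literature reduces this and similar inequalities
to the average weight spectrum~\cite{GallagerCode,MB,Aji,SS}, at some loss.
With $K=6$ unit elements per row and $C=3$ per column, the bound of~\cite{Aji}
certifies decoding up to $p=0.0915$, while the threshold lies near $0.10$.
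Kabashima, Sazuka, Nakamura and Saad~\cite{KSNS} averaged
(\ref{eq:gallager}) directly by the replica method. They assumed replica
symmetry (RS), discarded the ferromagnetic solution, and obtained a bound that
extends to the predicted threshold. Later replica and cavity
calculations~\cite{SvMSK,MR} treat the error rate itself. These three works
are the closest to ours, and all are heuristic.

Rigorous results of replica type are available for the conditional entropy.
For even $K$, Montanari proved the RS lower bound~\cite{Montanari}, and
Giurgiu, Macris and Urbanke proved the formula when the degrees are also
large~\cite{GMU}. The error exponent poses a different problem. Below the
threshold, errors come from a phase whose weight is exponentially smaller than
that of the ferromagnetic state, and the usual interpolation sees only the
dominant phase.

Here we show how to follow the subdominant one. Fix $3\le C<K$, and let
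$L=MC/K$ be an integer. The ensemble consists of all $L\times M$ Boolean
matrices with $K$ unit elements per row, $C$ per column, and minimum distance
at least $\delta M$. For small $\delta>0$ the last condition removes a
vanishing fraction of the codes; without it the average error rate decays only
polynomially~\cite{MB}. We write $\bar P_E$ for the average of $P_E$ over this
expurgated ensemble.

We use $\pm1$ variables, so that $P(\bz)=\prod_iP(\zeta_i)$ with
$P(\zeta)=e^{F\zeta}/(2\cosh F)$ and $F=\frac12\ln[(1-p)/p]$. A {\em field}
of strength $\hx\in[0,1]$ is an observation $J=\pm1$ of one bit, with
likelihood $(1+J\hx\zeta)/2$. The order parameter is a probability law $\hp$
of strengths, with moments $\hq_j=\int\hx^{2j}d\hp$ and $\hq_0=1$. Throughout,
$m=1+\rho$ and $0\le\rho\le1/2$. Expand
\begin{equation}
\Big(\frac{1+x}2\Big)^m+\Big(\frac{1-x}2\Big)^m=\sum_{j\ge0}a_jx^{2j},
\qquad a_j=2^{-\rho}\binom{m}{2j}\ge0 ,
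\label{eq:aj}
\end{equation}
and define
\begin{align}
g_\rho(\hp)&=(K-1)\ln\sum_{j\ge0}a_j\,\hq_j^{\,K/(K-1)},\nonumber\\
\Lambda_\rho(\hp)&=\ln\int\prod_{\mu=1}^Cd\hp(\hx_\mu)\sum_{J_1,\dots,J_C}
\Big(\sum_{\zeta=\pm1}P^{1/m}(\zeta)\prod_{\mu=1}^C
\frac{1+J_\mu\hx_\mu\zeta}2\Big)^m,\label{eq:B}\\
B_\rho(\hp)&=\Lambda_\rho(\hp)-\frac CK\,g_\rho(\hp).\nonumber
\end{align}
We call $\hp$ a {\em product law} if it is the law of a product of $K-1$
independent, identically distributed variables in $[0,1]$. For such laws
$-B_\rho$ is the RS expression for the exponent $E_{av}(\rho,R)$
of~\cite{KSNS}, with the signs of the fields distributed according to
Nishimori's condition.

Let $\alpha_j=1/[2j(2j-1)]$ for $j\ge1$, so that $\sum_j\alpha_j(1-x^{2j})$ is
the entropy of a bit of magnetization $x$, and put
$h(\hp)=\sum_j\alpha_j(1-\hq_j)$. The distance from the ferromagnetic solution
$\hx\equiv1$ is measured by
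\begin{equation}
b(\hp)=Kh+\partial_\rho g_\rho\big|_{0}
=\sum_j\alpha_j\big[1-K\hq_j+(K-1)\hq_j^{\,K/(K-1)}\big]
\ge\frac12\sum_j\alpha_j(1-\hq_j)^2\ge\frac{h^2}2 .
\label{eq:b}
\end{equation}
Differentiating (\ref{eq:B}) gives the RS entropy
\begin{equation}
s(\hp)=\partial_\rho B_\rho\big|_{0}
=\sum_j\alpha_j(1-\tanh^{2j}F)(1-\widetilde q_j)-\frac CK\,b(\hp).
\label{eq:s}
\end{equation}
The sum is the entropy of a noise bit given $C$ fields, and $\widetilde q_j$
is the $2j$th moment of the magnetization that these fields give to an
unbiased bit. We check below that, for small $b_0>0$ and all $p$,
\begin{equation}
s(\hp)\le-\frac{C}{2K}\,b(\hp)\qquad\text{whenever } b(\hp)\le2b_0 .
\label{eq:barrier}
\end{equation}
The condition $b\ge b_0$ thus gives a precise meaning to ``non-ferromagnetic''.
By (\ref{eq:s}), $\max_{b\ge b_0}s$ is continuous and strictly increasing in
$p$, negative for small $p$, and positive at $p=1/2$ (take $\hx\equiv0$). Its
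zero $p_c$ is the RS threshold. Our result is the following.

{\em Let $3\le C<K$, and let $b_0,\rho_0,\delta>0$ be sufficiently small.
There is $p_1<p_c$ such that, for all $p_1<p<p_c$,}
\begin{equation}
\lim_{M\to\infty}-\frac1M\ln\bar P_E=E\equiv
\min_{\hp:\ b(\hp)\ge b_0}\ \max_{0\le\rho\le\rho_0}\big[-B_\rho(\hp)\big]>0 .
\label{eq:main}
\end{equation}
{\em The min--max is attained at a non-ferromagnetic RS saddle point
$(\hp^*,\rho^*)$ with $\partial_\rho B_\rho=0$.}

The proof replaces checks by fields, as in~\cite{Guerra,FL,Montanari}, and in
one direction adapts the fields to the system, as in~\cite{BM}. Correlations
are removed by a few extra observations, an idea taken from~\cite{Pin}. That
moments of order $m>1$ should be replica symmetric is familiar from
Talagrand's work on the Sherrington--Kirkpatrick model~\cite{Talagrand}. We
also use switchings~\cite{McKay} and a variant of the Gaussian
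ensemble~\cite{Hetherington}. What is new is the confinement of the
interpolation to the metastable phase. For this we let $\rho$ depend on the
partition function, and keep the weight of every single noise vector well
below the total.

We begin with three properties of the functional. The letters $A$ and $c$
denote positive constants that may change from line to line and depend only on
$C,K,b_0,\rho_0,\delta$. Laws are compared in the moment metric
$d^2(\hp,\hp')=\sum_{j\ge1}j^{-5/2}(\hq_j-\hq_j')^2$ (cf.~\cite{KYMP}), in
which they form a compact set. For $j\ge1$ one has
$a_j=2^{-\rho}m\rho\,\alpha_j\prod_{i=1}^{2j-2}(1-\rho/i)$. Hence
$c\rho j^{-5/2}\le a_j\le A\rho j^{-2}$, and the first three
$\rho$-derivatives of $a_j$ are $O(j^{-2}\ln^32j)$.

First, {\em $g_\rho$, $\Lambda_\rho$ and their first three $\rho$-derivatives
are bounded and Lipschitz in $\hp$}, uniformly for $p$ near $p_c$, and so is
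$b$. For $g_\rho$ and $b$ this follows from the Cauchy--Schwarz inequality. As
a function of the law of one of its $C$ fields, $e^{\Lambda_\rho}$ is an
average of $z^m\sum_ja_jx^{2j}\hq_j$, where $z\le2$ and $x$ are the partition
function and magnetization of the bit without that field. Here
$x=\tanh(F/m+{\rm const})$, and the derivatives of $\tanh^{2j}$ are bounded
uniformly in $j$. The same argument therefore applies, one field at a time.

Second, let $\av$ denote the average over a finite list of laws, and let
$\bar\pi=\av\hp$. Then
\begin{equation}
\av g_\rho(\hp)\ge g_\rho(\bar\pi)+c\rho\,\av d^2(\hp,\bar\pi),
\qquad\rho\le\rho_0 .
\label{eq:jensen}
\end{equation}
Indeed, $y^{K/(K-1)}$ is strongly convex on $[0,1]$, so the sum inside
$g_\rho$ has a Jensen gap of at least $c\rho\av d^2$. Its variance is at most
$A\rho^2\av d^2$, so the logarithm costs only a term of that order.

Third, we verify (\ref{eq:barrier}). The entropy of a bit given $C$ fields is
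at most the Bhattacharyya parameter $(\int\sqrt{1-\hx^2}\,d\hp)^C$. The
integral equals $\sum_{j\ge1}|\binom{1/2}{j}|(1-\hq_j)$, with coefficients
below $j^{-3/2}$. Apply Cauchy--Schwarz and (\ref{eq:b}) to the terms
$j\le1/b$, and bound the others by their coefficients. The integral is then
$O(\sqrt{b\ln(1/b)})$, and its $C$th power is $o(b)$ because $C\ge3$.

We now set up the interpolation. Each bit has $C$ sockets. A {\em system}
consists of checks with $K$ slots each, {\em blocks} of $K\ell$ fields with one
slot per field, and idle slots, making $CM$ slots in all. The {\em wiring} is a
uniformly random matching of sockets to slots. Each block has a law $\hp$, from
which its strengths are drawn independently. Every check and field has an
output $J=\pm1$, and contributes a factor $(1+J\prod\zeta_i)/2$ or
$(1+J\hx\zeta_i)/2$. The weight $w(\bz)$ is the product of these factors and a
prior weight $w_0(\bz)$, and $Z=\sum_{\bz}w(\bz)$. At {\em stage} $k$ there are
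$k/\ell$ blocks and $L'-k$ checks, where $L'$ is the largest multiple of $\ell$
below $L-\eta M$.

We also include in $w$ a number $N<Q$ of {\em probes} $1\pm\lambda\zeta_i$,
with $\lambda=Q^{-1/4}$ and with the sign and $i$ uniformly random. They change
weights by bounded factors and affect no exponent. The symbol $\Sm$ denotes
summation over the outputs and averaging over everything else. Limits are taken
in the order $M\to\infty$, $Q\to\infty$, $\ell\to\infty$, $\eta\to0$. We write
$o(1)$ for a quantity that vanishes after all four, and call it
{\em negligible} if it vanishes after the first two.

A {\em cavity} is one realization of a system, outputs included. Attach
$\ell$ new checks, or one new block, to random idle sockets of a cavity. After
$\Sm$ is applied to the new elements, $Z^m$ has been multiplied by a gain
$G_{\rm ch}$ or $G_{\hp}$ in $[2^{-K\ell\rho},1]$. Let $x_i$ and $\chi_{ii'}$
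be the magnetizations and covariances of the measure $w/Z$, and put
$\chi=M^{-2}\sum_{i,i'}\chi_{ii'}^2$. Call the cavity {\em pure} if
$\chi\le Q^{-1/4}$.

For any product $Y$ of spins, $\sum_i{\rm Cov}(Y,\zeta_i)^2$ is at most the
norm of the covariance matrix, and so at most $M\sqrt\chi$. There are at least
$\eta M$ idle sockets. By induction on the number of spins, $K\ell$ randomly
chosen idle sockets of a pure cavity therefore carry independent spins, up to a
negligible error. By (\ref{eq:aj}), again up to negligible errors,
\begin{equation}
G_{\rm ch}=\Big(\sum_ja_jq_j^K\Big)^{\ell},\qquad
G_{\hp}=\Big(\sum_ja_jq_j\hq_j\Big)^{K\ell},
\label{eq:gains}
\end{equation}
where $q_j\ge0$ is the mean of $x_i^{2j}$ over the idle sockets. H\"older's
inequality gives, for every $\hp$ and either parity of $K$,
\begin{equation}
G_{\rm ch}\ge\tfrac12\,e^{-\ell g_\rho(\hp)}\,G_{\hp}.
\label{eq:holder}
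\end{equation}
H\"older's inequality is an equality for the product law $\hq_j=q_j^{K-1}$. By
compactness there is a finite net ${\cal N}$ of product laws, depending only on
$\eta$, such that every pure cavity has a {\em matched} law $\hp\in{\cal N}$,
within distance $\eta$ of this one, with
\begin{equation}
G_{\rm ch}\le2e^{\eta\ell}\,e^{-\ell g_\rho(\hp)}\,G_{\hp}.
\label{eq:match}
\end{equation}

The probes make most cavities pure. Take any family of cavities without probes,
each with its own positive coefficient and its own exponent
$\rho\ge\rho_->0$. Let $U_N$ be the resulting combination of the $Z^m$,
averaged over $N$ probes. One further probe at $i$ multiplies $Z^m$ on average
by $y_i=\frac12\sum_\pm(1\pm\lambda x_i)^m\in[1,1+\lambda^2]$. Two probes at
$i,i'$ multiply it by
\[
y_iy_{i'}+\lambda^4\Big[m\rho^2x_ix_{i'}\chi_{ii'}
+\frac{m\rho}2\chi_{ii'}^2\Big]+O(\lambda^6).
\]
The covariance matrix is positive semidefinite, so the first term in brackets
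has a non-negative sum over $i,i'$. Jensen's inequality then gives
\[
\ln\frac{U_{N+2}}{U_{N+1}}-\ln\frac{U_{N+1}}{U_N}
\ge c\rho_-\lambda^4\langle\chi\rangle_N-A\lambda^6 ,
\]
where $\langle\cdot\rangle_N$ weights each cavity by its share of $U_N$. Summed
over $N<Q$, the left side is at most $\lambda^2$. On average over $N$,
therefore, $\langle\chi\rangle_N\le AQ^{-1/2}/\rho_-$, and the share of impure
cavities is negligible. If one family is given for each stage, we can fix a
single $N$ for which the impure shares $\beta_k$ are negligible on average over
$k$. This will always be done.

As a first application we show that $B_\rho$ is strictly convex in $\rho$ where
it matters. Fix $\rho\in(0,\rho_0]$ and take $w_0=P^{1/m}$. At the last stage
$k=L'$ the bits are decoupled, and
\begin{equation}
\Sm Z^m\le e^{M[\Lambda_\rho(\bar\pi)+o(1)]},
\label{eq:end}
\end{equation}
where $\bar\pi$ is the mean law of the blocks. To see this, let the sockets
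choose their laws independently with the prescribed frequencies. The prescribed
counts then occur with probability at least an inverse power of $M$, and idle
sockets change the exponent by $O(\eta)$. If all blocks have the same law,
(\ref{eq:end}) is an equality.

Now start at stage $k\simeq\tau M$ with blocks of law $\hp_0$, and let
$\Psi(\rho,F)$ be the upper limit of $M^{-1}\ln\Sm Z^m-\tau g_\rho(\hp_0)$.
Then
\begin{equation}
B_\rho(\hp_0)\le\Psi\le
\max_{\bar\pi}\big[B_\rho(\bar\pi)-c\rho\tau\,d^2(\bar\pi,\hp_0)\big].
\label{eq:psi}
\end{equation}
For the left inequality, replace the remaining checks, $\ell$ at a time, by
blocks of law $\hp_0$, using (\ref{eq:holder}). For the right one use
(\ref{eq:match}), bounding the matched term by the sum over ${\cal N}$. This
produces at most $|{\cal N}|^{L/\ell}=e^{o(M)}$ lists of blocks, to each of
which (\ref{eq:end}) and (\ref{eq:jensen}) apply. In both directions a step
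with an appreciable impure share costs at most $e^{A\ell}$, and such steps are
a negligible fraction.

Let ${\cal M}$ be the compact set of laws with $b\ge b_0$ and $s=0$ at $p_c$.
Take $\hp_0\in{\cal M}$ and write $V=\partial_\rho^2B_\rho|_0$. At $p_c$ we
have $s\le0$ for all laws, and $V$ is Lipschitz, so (\ref{eq:psi}) gives
$\Psi\le\rho^2V(\hp_0)/2+A\rho^3/\tau$. On the other hand,
$\Psi+\tau g_\rho(\hp_0)+\ln2\cosh F$ is jointly convex in $(\rho,F)$, because
$mf(F/m)$ is jointly convex whenever $f$ is convex. By (\ref{eq:psi}) it lies
above the smooth function obtained on replacing $\Psi$ by $B_\rho(\hp_0)$, and
the two agree at $\rho=0$. It therefore lies above the tangent plane of that
function at $\rho=0$ and any flip rate $p'$ near $p_c$. At $p_c$ this reads
\[
\Psi\ge\rho\,s(\hp_0)\big|_{p'}-D(p'\|p_c)-A\tau\rho^2 ,
\]
where $D$ is the binary relative entropy. Choose
$p'=p_c+\rho\,p_c(1-p_c)\partial_ps$, and let $\rho\to0$ and then $\tau\to0$.
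With (\ref{eq:s}) we obtain
\begin{equation}
V\ge p_c(1-p_c)(\partial_ps)^2>0\qquad\text{on }{\cal M}.
\label{eq:V}
\end{equation}

This allows us to assign an exponent $r(\hp)$ to each law. By (\ref{eq:V}) and
(\ref{eq:barrier}), ${\cal M}$ has an open neighborhood
${\cal U}\subset\{b>2b_0\}$ on which $\partial_\rho^2B_\rho\ge c$ for
$\rho\le\rho_0$ and $p$ near $p_c$. For $p<p_c$ we have $E>0$, since
$\max_{b\ge b_0}s<0$. Testing with a law in ${\cal M}$ shows that $E\to0$ as
$p\uparrow p_c$, so from now on $E$ may be taken smaller than any given
constant. On ${\cal U}$ define $r$ by
\[
\big[\rho\,\partial_\rho B_\rho-B_\rho\big]_{\rho=r}
=\int_0^r\rho\,\partial^2_\rho B_\rho\,d\rho=E .
\]
Since $\partial_\rho^2B_\rho$ is Lipschitz and lies between $c$ and $A$,
\begin{equation}
c\sqrt E\le r\le A\sqrt E,\qquad
|r(\hp)-r(\hp')|\le A\sqrt E\,d(\hp,\hp').
\label{eq:r}
\end{equation}
Extend $r$ to all laws as a Lipschitz function with the same bounds.

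On ${\cal U}$ the value $r$ minimizes $(B_\rho+E)/\rho$ over $(0,\rho_0]$, and
the minimum is non-positive by the definition of $E$. Outside ${\cal U}$, for
any fixed $b_1\in(0,b_0]$, the entropy $s$ is negative and bounded away from
zero on $\{b\ge b_1/2\}$. There $B_r\le rs+Ar^2\le-2E$ once $E$ is small. Hence
\begin{equation}
B_{r(\hp)}(\hp)\le-E\ \text{ if }b(\hp)\ge b_1/2,\qquad
B_{r(\hp)}(\hp)\le AE\ \text{ for all }\hp .
\label{eq:Br}
\end{equation}
A minimizer $\hp^*$ in (\ref{eq:main}) must therefore lie in ${\cal U}$. At
$\rho^*=r(\hp^*)$ it has $B_\rho=-E$, and so $\partial_\rho B_\rho=0$.

We turn to the quantities that describe decoding errors. Let ${\cal S}$ be a
set of noise vectors with at most $(1-\delta)M/2$ flips and with
$P(\bz)\ge u$. From now on $w_0=u$ on ${\cal S}$ and $w_0=0$ elsewhere. Let
$Z_\delta(\bz)$ be the part of $Z$ due to vectors at Hamming distance at least
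$\delta M$ from $\bz$. We shall study
\begin{equation}
\Phi=\Sm\sum_{\bz}w(\bz)\,\Gamma(Z_\circ),\qquad
Z_\circ=Z_\delta(\bz)\ \text{ or }\ Z_\circ=Z,
\label{eq:Phi}
\end{equation}
where $\Gamma\ge0$ is non-decreasing and $\Gamma(yZ)\ge y\Gamma(Z)$ for
$0\le y\le1$. A block may be {\em cut}, meaning that the product $\varphi$ of
its factors is replaced by zero whenever it exceeds a given level. Weighting
each wiring $\omega$ by its contribution $\Phi(\omega)$ defines a tilted law of
wirings.

We need to know that this tilt does not create many light codewords. For each
$\bz$ apply the gauge transformation $J\to J\zeta_i$ to the fields. Then
$w(\bz)$ no longer depends on the wiring, and $w(\bn)$ depends on it only
through the values at the slots of $\bv=(\zeta_in_i)$. Exchanging two sockets
$a,a'$ thus preserves all terms of $Z_\circ$ with $v_a=v_{a'}$. In $Z_\delta$
every $\bv$ takes each sign on at least $\delta CM$ sockets. In $Z$, the event
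$v_a=v_{a'}$ has probability at least $1/2$ for two independent samples
$\bz,\bn$ of $w/Z$. In either case $\Gamma(yZ)\ge y\Gamma(Z)$ gives
\begin{equation}
\sum_{a'}\Phi(\omega^{aa'})\ge\tfrac12\delta CM\,\Phi(\omega),
\label{eq:swap}
\end{equation}
even if up to $\delta CM/2$ sockets $a'$ are omitted. Releasing prescribed
connections one at a time, we conclude that any $n\le\delta CM/2$ given
socket--slot pairs are present with tilted probability at most $(D_0/M)^n$,
where $D_0=2/(\delta C)$. For the uniform law the same holds with $D_0=2/C$ and
$n\le CM/2$.

Suppose that $tM$ slots, $t\le1$, lie outside a given set of checks. If a
vector of weight $v$ satisfies these checks, each of its $Cv$ sockets either
goes to an outside slot or is paired with another within a check. There are at
most $\sum_j\binom{Cv}{2j}(Cv)^j(CMK)^j(tM)^{Cv-2j}$ such assignments. The
expected number of these vectors is therefore at most
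\begin{equation}
\binom Mv\Big[D_0\big(t+C\sqrt{Kv/M}\big)\Big]^{Cv}
\le\binom Mv(2D_0t)^{Cv}+\Big[e\,(2D_0C\sqrt K)^C\sqrt{v/M}\Big]^v .
\label{eq:count}
\end{equation}
We take $\delta<1/2-p_c$ so small that, for the uniform law, this is below
$4^{-v}$ whenever $t^2M\le v\le\delta M$. We then take $\delta'\le\delta/4$ so
small that, for the tilted law, the last bracket is below $1/2$ whenever
$v\le\delta'M$. For $t^2\le\delta'$ there are two consequences.
(i)~Wirings that admit a solution of weight between $\delta'M$ and $\delta M$
have uniform probability at most $e^{-\delta'M}$.
(ii)~The tilted mean number of non-zero solutions of weight at most $\delta'M$
is at most $e^{At^3M}-1+O(M^{-1/2})$.

When all slots belong to checks, the wirings without double connections
represent the regular matrices uniformly. By the bound on prescribed pairs, the
tilted mean number of double connections is at most $A$. By (\ref{eq:swap}),
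each can be removed by an exchange that creates no other and retains a fraction
$\delta/2$ of $\Phi(\omega)$, since only $O(1)$ sockets $a'$ are unsuitable. A
bounded number of exchanges leads to a given wiring from at most $M^A$ others.
Hence (iii)~wirings without double connections carry at least $M^{-A}\Phi$.
Omitting the unsuitable $a'$ also shows that (ii) holds within this class.
The same reasoning for the uniform law shows that our ensemble comprises a
fraction at least $M^{-A}$ of all wirings.

The remaining constants can now be fixed. Call $\bv$ {\em balanced} on $\ell$
checks if it equals $-1$ on a fraction between $\delta/3$ and $1-\delta/3$ of
their sockets. There is $c_0\in(0,1]$ such that any given $\bv$ is balanced on,
and satisfies, $\ell$ checks placed on random idle sockets with probability at
most $e^{-c_0\ell}$. Indeed, if its frequency of $-1$ on the idle sockets lies
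in $[\delta/4,1-\delta/4]$, each check is satisfied with probability at most
$[1+(1-\delta/2)^K]/2$ as $M\to\infty$. Otherwise balance is exponentially
unlikely. Put $b_1=\min(b_0,c_0^2/40)$.

Let $W$ be the number of vectors of weight below $\delta M$ that satisfy the
checks of a cavity. We only use stages $k\ge\tau M$, with $\tau>0$ held fixed
in the four limits, so that $t\le2Kk/M$. Choose $\tau_0\le\delta/(4K)$ so small
that for $k\le\tau_0M$ we have $t^2\le\delta'$ and, in (ii),
$At^3M\le b_1k/8$. By Markov's inequality,
\begin{equation}
W\le e^{b_1k/4}\qquad(\tau M\le k\le\tau_0M),
\label{eq:W}
\end{equation}
except on the wirings in (i) and on a negligible share of $\Phi$.

Every block is now cut at $\ln\varphi=-\ell[Kh(\hp)-b_1/4]$. For fixed $\bz$,
the uncut $\varphi$ is a probability law on the outputs. Under it, with the
strengths random, $\ln\varphi$ is a sum of $K\ell$ independent non-positive
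terms of mean $-h$ and second moment at most $2$. The cut thus removes
probability at most $e^{-c\ell}$. Suppose that
$d\ln\Gamma/d\ln Z\in[0,\rho_+]$. On $[0,1]$ the function
$y\Gamma(yZ)/\Gamma(Z)$ then has slope at most $2$ and is at least
$y^{1+\rho_+}$. So the uncut gain of $Z\Gamma(Z)$ is at least
$2^{-K\ell\rho_+}$, and the cut lowers it by at most $2e^{-c\ell}$. We fix
$\rho_+\le\rho_0$ so small that, for large $\ell$, {\em cutting a block at most
halves the gain}. All these constants are independent of $p$. We finally take
$p$ so near $p_c$ that $E$ is small compared with them, and set
$\rho_-=\frac12\min r$.

Each block is also given an affine function $\bar g(\rho)$. For a {\em regular}
block of law $\hp$ it is the tangent to $g_\rho(\hp)$ at $\rho=r(\hp)$. An
{\em empty} block has $\hx\equiv0$ and
$\bar g=-K\rho\ln2+c_0(\rho+\rho_+)/2$. For a list $T$ of blocks, and
$0<\epsilon\le b_1\tau/16$, define
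\begin{equation}
\Gamma_T(Z)=\min_{\rho_-\le\rho\le\rho_+}\Big(\frac Zu\Big)^{\rho}
\exp\Big[-\ell\sum_T\bar g(\rho)+\epsilon M(\rho-\rho^*)^2\Big].
\label{eq:Gamma}
\end{equation}
This function is increasing and concave. Its logarithmic slope is the minimizer
$\rho(Z)$, which is the point of $[\rho_-,\rho_+]$ nearest to
\[
\rho^*-\frac{\ln(Z/Z_T)}{2\epsilon M},\qquad
Z_T=u\exp\Big(\ell\sum_T\bar g'\Big).
\]
Let $\Phi(T)$ be (\ref{eq:Phi}) with $\Gamma=\Gamma_T$, using $Z_\delta$ at
stages $k\le\tau_0M$ and $Z$ at later ones. Call $T$ {\em admissible} if every
block appended at a stage $k\le\tau_0M$ has $b\ge b_1$; empty blocks have
$b=\ln2$. Taking $\rho=\rho^*$ shows that $\Gamma_T\le e^{A\sqrt EM}$. The
wirings in (i) therefore contribute at most $e^{-\delta'M/2}$, which is a
negligible share of any total above $e^{-3EM}$.

The purpose of the cut is the following. For admissible $T$ and $k\le\tau_0M$,
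each block has $\bar g'+Kh\ge3b_1/4$, by (\ref{eq:b}) and (\ref{eq:r}) if it is
regular and by definition if it is empty. Hence every weight, without probes,
is at most $Z_Te^{-b_1k/2}$. Under (\ref{eq:W}), for all $\bz$ of positive
weight,
\begin{equation}
Z-Z_\delta(\bz)\le Z_Te^{-4\epsilon M}.
\label{eq:margin}
\end{equation}
Call a cavity satisfying (\ref{eq:W}) {\em liquid} if
$Z\ge Z_Te^{-3\epsilon M}$ without probes, and {\em frozen} otherwise. For
$k>\tau_0M$ all cavities are called liquid. Write
$X=\sum_{\bz}w\Gamma_T(Z_\circ)$ for the contribution of a cavity, and
$X_{\rm ch}$ or $X_{\rm bl}$ for its contribution after $\ell$ checks or a
block are attached.

In a frozen cavity the slope is $\rho_+$, so an empty block gives exactly the
factor $e^{-c_0\ell\rho_+}$ (or more, when $Z_\delta$ changes to $Z$). In a
liquid cavity put $\rho=\rho(Z)$, evaluated without probes. New outputs that
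multiply $Z$ by $y<1/M$ contribute $O(X/M)$. For the others, (\ref{eq:margin})
allows us to replace $Z_\delta$ by $Z$, and the slope moves by only
$O(M^{-1}\ln M)$. Up to factors that tend to one as $M\to\infty$, therefore,
\begin{equation}
X_{\rm ch}=G_{\rm ch}X,\qquad
\tfrac12\,e^{-\ell\bar g(\rho)}G_{\hp}X\le X_{\rm bl}\le
e^{-\ell\bar g(\rho)}G_{\hp}X .
\label{eq:liquid}
\end{equation}
Probes likewise act on $X$ as they do on $Z^m$, so the purity estimate applies
to the family of liquid cavities.

We can now state the central estimate. {\em Let $T_0$ be a list at any stage
$k\ge\tau M$. Uniformly in $k$, ${\cal S}$ and $u$,}
\begin{equation}
\frac1M\ln\Phi(T_0)\le
\begin{cases}
-E+o(1)&\text{if all its blocks are regular with law }\hp^*,\\
-E+\epsilon+o(1)&\text{if all its blocks are empty.}
\end{cases}
\label{eq:U}
\end{equation}
To prove it, let $\Sigma_k$ be the sum of $\Phi(T)$ over all admissible
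extensions of $T_0$ to stage $k$ by empty blocks and by regular blocks with
laws in ${\cal N}$. We claim that, as long as $\Sigma_k\ge e^{-3EM}$,
\begin{equation}
\Sigma_k\le Ae^{\eta\ell}(1+e^{\ell}\beta_k)\,\Sigma_{k+\ell}.
\label{eq:step}
\end{equation}
The cavities are obtained by deleting the last $\ell$ checks. For a product law,
(\ref{eq:aj}) shows that $g_\rho/(K-1)$ is the logarithm of a sum of
exponentials in $\rho$. It is therefore convex, and $\bar g\le g_\rho$. In a
pure liquid cavity, (\ref{eq:match}) and (\ref{eq:liquid}) then give
$X_{\rm ch}\le Ae^{\eta\ell}X_{\rm bl}$ for the matched regular block. Impure
liquid cavities carry a share $\beta_k$ of the liquid total of $X$, and an
empty block retains at least $e^{-\ell}$ of that total. This proves
(\ref{eq:step}) for $k>\tau_0M$.

For $k\le\tau_0M$ we must treat frozen cavities, and show that the matched block
is admissible. Regard $\Phi$ as a measure on realizations and distant pairs
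$(\bz,\bn)$, with weight
$w(\bz)w(\bn)\Gamma_T(Z_\delta(\bz))/Z_\delta(\bz)$. The checks are
exchangeable under this measure, and $\bv$ equals $-1$ on a fraction between
$\delta/2$ and $1-\delta/2$ of all their sockets. For large $\ell$ it is
therefore balanced on the last $\ell$ checks with probability at least $1/2$.
Let $X_{\rm bal}\le X_{\rm ch}$ be obtained by keeping only balanced terms in
$Z_\delta$. Since $y\Gamma_T(Z)\le\Gamma_T(yZ)$, the total of $X_{\rm bal}$ is
at least $\Sigma_k/2$. Discard the cavities that violate (\ref{eq:W}) and those
with $X_{\rm bal}<X_{\rm ch}/4$. What remains of this total is at least
$\Sigma_k/5$.

By the concavity of $\Gamma_T$ and the definition of $c_0$,
\[
X_{\rm bal}\le\sum_{\bz}w(\bz)\,\Gamma_T\big(e^{-c_0\ell}Z_\delta(\bz)\big).
\]
In a frozen cavity the right side is $e^{-c_0\ell\rho_+}X$, which the empty
block supplies. In a pure liquid cavity that was not discarded, we learn that
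$G_{\rm ch}\le5e^{-c_0\ell\rho}$. But Jensen's inequality in (\ref{eq:aj}) gives
$\sum_ja_jq_j^K\ge\exp[-\rho\sum_j\alpha_j(1-q_j^K)]$. For large $\ell$,
(\ref{eq:gains}) thus forces $\sum_j\alpha_j(1-q_j^K)\ge c_0/2$. The law with
moments $q_j^{K-1}$ then has $h\ge c_0/4$, and $b\ge c_0^2/32$ by (\ref{eq:b}).
For small $\eta$ the matched law has $b\ge b_1$. This completes the proof of
(\ref{eq:step}).

We may assume $\Phi(T_0)\ge e^{-2EM}$. Iterating (\ref{eq:step}) keeps
$\Sigma_k$ above $e^{-3EM}$, and gives $\Phi(T_0)\le e^{o(M)}\Phi(T)$ for some
admissible list $T$ at the last stage. Let $\bar\pi$ be its mean law, and insert
$\rho=r(\bar\pi)$ in (\ref{eq:Gamma}). Because $u\le P$ on ${\cal S}$, the
product $Z(Z/u)^\rho$ is at most the $m$th power of the uncut partition function
with prior $P^{1/m}$, to which (\ref{eq:end}) applies. By (\ref{eq:r}), regular
blocks have $\bar g(\rho)\ge g_\rho(\hp)-AE\,d^2(\hp,\bar\pi)$. Empty blocks have
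$\bar g(\rho)\ge g_\rho=-(K-1)\rho\ln2$, since $\rho\ln2\le c_0\rho_+/2$. With
(\ref{eq:jensen}), and because $E\ll\sqrt E$, we arrive at
\begin{equation}
\frac1M\ln\Phi(T)\le B_{r(\bar\pi)}(\bar\pi)-c\sqrt E\,\av d^2(\hp,\bar\pi)
+\epsilon\,[r(\bar\pi)-\rho^*]^2+o(1).
\label{eq:last}
\end{equation}
The third term is at most $\epsilon$. In the first case of (\ref{eq:U}) it is at
most $AE\av d^2$, because a fraction at least $\tau\ge\epsilon$ of the blocks
have law $\hp^*$; it is then absorbed by the second term. If
$b(\bar\pi)\ge b_1/2$, the first term is at most $-E$ by (\ref{eq:Br}).
Otherwise it is at most $AE$. In that case a fraction at least $\tau_0$ of the
blocks have $b\ge b_1$, so $\av d^2\ge c$, and $AE-c\sqrt E\le-E$. This proves
(\ref{eq:U}).

The upper bound on the error rate follows. Noise with more than $(1-\delta)M/2$
flips has probability at most $e^{-\delta^2M/2}\le e^{-EM}$. For each smaller
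number of flips, let $u$ be the probability of one such vector, and let
${\cal S}$ be the set of all vectors at least as probable. If $\bz$ has
probability $u$ and is decoded wrongly by a code of the ensemble, some
$\bn\in{\cal S}$ at distance at least $\delta M$ has the same syndrome. This
remains true when checks are deleted, and when $\tau M$ of them are replaced by
a list $T_0$ of empty blocks. That single competitor makes
$\Gamma_{T_0}(Z_\delta)\ge e^{-A\tau M}$. By (\ref{eq:U}),
$\bar P_E\le e^{-M[E-A\tau-o(1)]}$, and $\tau$ is arbitrary.

For the converse we run the interpolation backwards, using only regular blocks
of law $\hp^*$ and taking $\epsilon=b_1\tau/32$. Write
$\Phi_k=e^{-M(E+\Delta_k)}$ for the functional at stage $k$. We first choose
${\cal S}$ so that $\Delta_{L'}\le o(1)$. The cuts cost at most
$2^{L/\ell}=e^{o(M)}$ and may be ignored. Let $\widetilde Z$ be the decoupled
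partition function with prior $P^{1/m}$, where $m=1+\rho^*$. Weight the
realizations by $\widetilde Z^m$, and draw $\bz$ from the corresponding Gibbs
measure. Given the idle sockets the bits are independent, so
$M^{-1}\ln\widetilde Z$ and $M^{-1}\ln P(\bz)$ concentrate, within $o(1)$, at
constants $\bar z$ and $\bar u$. Differentiating (\ref{eq:B}) at
$(\hp^*,\rho^*)$ gives
\[
\bar z-\bar u/m=\partial_\rho\Lambda_\rho=(C/K)\,\partial_\rho g_\rho .
\]
There are only $M+1$ Hamming spheres. One of them, ${\cal S}$, whose vectors
have probability $u=e^{M[\bar u+o(1)]}$, therefore carries a fraction
$e^{-o(M)}$ of $\widetilde Z$ on a set of typical realizations of weighted
probability $e^{-o(M)}$. Its flip frequency is near $p$, because $\rho^*$ is
small. On that set $Z=u^{1-1/m}\widetilde Ze^{o(M)}=Z_Te^{o(M)}$, and so
$Z\Gamma_T(Z)=\widetilde Z^me^{-Lg_{\rho^*}(\hp^*)+o(M)}$. Equality in
(\ref{eq:end}) now gives $\Delta_{L'}\le o(1)$.

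The upper bound keeps the backward interpolation on course. By (\ref{eq:U}),
$\Phi_k$ is at most $e^{-M(E-\xi)}$ even when $\epsilon$ is doubled, where
$\xi=o(1)$ is positive and independent of $M$ and $k$. Doubling $\epsilon$ at
most halves $|\rho(Z)-\rho^*|$, so it multiplies $\Gamma_T(Z)$ by at least
$\exp\{\epsilon M[\rho(Z)-\rho^*]^2/4\}$. By Markov's inequality, all but a
share $e^{-\xi M}$ of $\Phi_k$ comes from terms with
\[
[\rho(Z_\circ)-\rho^*]^2\le4(\Delta_k+2\xi)/\epsilon .
\]
While $\Delta_k$ is small, these slopes lie strictly between $\rho_-$ and
$\rho_+$, so that $|\ln(Z_\circ/Z_T)|\le2\epsilon M$. Remove one block. This
increases the weights and changes $Z_T$ by a bounded factor, so under
(\ref{eq:W}) the cavity is liquid. Apart from outputs with $y<1/M$, it has
asymptotically the same slope. At least half of $\Phi_k$ thus comes from
{\em good} cavities, namely liquid ones with
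$(\rho-\rho^*)^2\le5(\Delta_k+2\xi)/\epsilon$.

Since $g_\rho(\hp^*)-\bar g(\rho)\le A(\rho-\rho^*)^2$, Eqs.~(\ref{eq:holder})
and (\ref{eq:liquid}) give
$X_{\rm ch}\ge c\,e^{-A\ell(\rho-\rho^*)^2}X_{\rm bl}$ in pure good cavities.
Impure liquid cavities carry a share at most $e^{A\ell}\beta_k$ of $\Phi_k$, and
all liquid cavities satisfy $X_{\rm ch}\ge e^{-A\ell}X_{\rm bl}$. Consequently
\begin{equation}
M(\Delta_{k-\ell}-\Delta_k)\le\frac{A\ell}{\epsilon}(\Delta_k+2\xi)+A ,
\label{eq:gronwall}
\end{equation}
with an extra $A\ell$ on a negligible fraction of the steps. There are at most
$L/\ell$ steps, so Gronwall's inequality gives
$\Delta_k\le e^{A/\epsilon}o(1)=o(1)$ down to $k\simeq\tau M$. By induction this
also justifies the assumption that $\Delta_k$ stays small.

It remains to pass to a code. At the stage $k\simeq\tau M$, good cavities have
$\Gamma_T(Z)\le e^{A\tau M}$, so their total of $Z$ is at least
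$e^{-M[E+A\tau+o(1)]}$. Draw $\bz$ and $\bn$ independently from the Gibbs measure
of such a cavity. By (\ref{eq:margin}) they are at distance at least $\delta M$
with probability tending to one. They differ at any given bit with probability
at most $1/2$. So with probability at least $1/5$ they are distant and differ on
at most $2/3$ of the sockets not used by checks. The number of these differences
is even, because $\bz$ and $\bn$ have equal weight and each existing check
contains an even number.

The existence of such an $\bn\in{\cal S}$ depends only on $\bz$ and the checks,
so the fields can be summed out. Place the missing checks at random on the
remaining sockets, of which there are at most $2K\tau M$. A check can hold
$2\lfloor K/2\rfloor\ge2K/3$ differences, so some arrangement gives every new
check an even number, and it occurs with probability at least $2^{-2K\tau M}$.
For the system of $L$ checks, with $\Gamma$ the indicator of $Z_\delta>0$, we
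conclude that $\Phi\ge e^{-M[E+A\tau+o(1)]}$. By (i)--(iii) with $t=0$, at least
$M^{-A}\Phi$ comes from codes of the expurgated ensemble. Finally, a decoder
fails on at least half of any two or more equiprobable vectors that share a
syndrome. Hence $\bar P_E\ge e^{-M[E+A\tau+o(1)]}$, and $\tau\to0$ completes the
proof of (\ref{eq:main}).

We now relate the optimizer to the replica calculation. By (\ref{eq:Br}), $\hp^*$
is a local maximum of $B_{r(\hp)}(\hp)$. Since $r$ is Lipschitz and
$\partial_\rho B_\rho=0$ there, $B_{\rho^*}$ has no direction of first-order
increase at $\hp^*$. Let $q_j$ be the moments of the magnetization $x$ of a bit
with $C-1$ fields of law $\hp^*$, reweighted by $z^m$. The derivative of
$B_{\rho^*}$ towards the product law with moments $\hq'_j=q_j^{K-1}$ is
\[
C\Bigg[\frac{\sum_ja_jq_j\hq'_j}{\sum_ja_jq_j\hq_j}
-\frac{\sum_ja_j\hq_j^{\,1/(K-1)}\hq'_j}{\sum_ja_j\hq_j^{\,K/(K-1)}}\Bigg].
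\]
Let $\|\cdot\|$ be the norm of order $K/(K-1)$ with weights $a_j$. By H\"older's
inequality the second ratio is at most $\|\hq'\|/\|\hq\|$, and the first exceeds
this value unless $\hq'=\hq$. Hence $\hq_j=q_j^{K-1}$, which is the RS saddle
point equation. The condition $\partial_\rho B_\rho=0$ is the vanishing of the
non-ferromagnetic entropy used in~\cite{KSNS,SvMSK}. Should several solutions
compete, (\ref{eq:main}) also says how to choose: $\rho$ is optimized separately
for each law. This is never worse than using a common $\rho$, as
(\ref{eq:gallager}) requires.

The behavior at the threshold is explicit. As $p\uparrow p_c$ the minimizer
approaches ${\cal M}$, and $\max_\rho(-B_\rho)$ is asymptotic to $s^2/2V$. Since
$s\le0$ at $p_c$, with equality on ${\cal M}$,
\begin{equation}
\lim_{p\uparrow p_c}\frac{E}{(p_c-p)^2}
=\min_{\hp\in{\cal M}}\frac{(\partial_ps)^2}{2V}>0 .
\end{equation}
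These results include the code with $K=6$ and $C=3$ examined in~\cite{KSNS}. By
Markov's inequality, almost all codes of the ensemble achieve at least the
exponent $E$, up to an arbitrarily small loss. Two questions are left open. The
proof gives no useful numerical value for $p_1$, and it does not show that a
typical code cannot do better than the ensemble average.

In summary, the ML error exponent of Gallager's expurgated ensemble has been
determined exactly on an interval of flip rates below the threshold, for all
finite connectivities $3\le C<K$. It equals the RS functional at a
non-ferromagnetic saddle point of zero entropy, so in this range no further
tightening of the bound on the average error rate is possible. The argument also
shows that interpolation can be carried out inside a metastable phase, which may
be useful for other rare events near a first-order transition.

\begin{thebibliography}{99}

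\bibitem{GallagerBook} R.~G. Gallager, {\em Information Theory and Reliable
Communication} (Wiley, New York, 1968).

\bibitem{GallagerCode} R.~G. Gallager, {\em Low-Density Parity-Check Codes}
(MIT Press, Cambridge, MA, 1963).

\bibitem{MB} G.~Miller and D.~Burshtein, IEEE Trans. Inf. Theory {\bf 47}, 2696
(2001).

\bibitem{Aji} S.~Aji, H.~Jin, A.~Khandekar, D.~J.~C. MacKay and R.~J. McEliece,
in {\em Codes, Systems, and Graphical Models} (Springer, New York, 2001).

\bibitem{SS} I.~Sason and S.~Shamai, Found. Trends Commun. Inf. Theory {\bf 3},
1 (2006).

\bibitem{KSNS} Y.~Kabashima, N.~Sazuka, K.~Nakamura and D.~Saad, Phys. Rev. E
{\bf 64}, 046113 (2001).

\bibitem{SvMSK} N.~S. Skantzos, J.~van Mourik, D.~Saad and Y.~Kabashima,
J. Phys. A {\bf 36}, 11131 (2003); cond-mat/0304520.

\bibitem{MR} T.~Mora and O.~Rivoire, Phys. Rev. E {\bf 74}, 056110 (2006);
cond-mat/0606696.

\bibitem{Montanari} A.~Montanari, IEEE Trans. Inf. Theory {\bf 51}, 3221 (2005);
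cs/0407060.

\bibitem{GMU} A.~Giurgiu, N.~Macris and R.~Urbanke, IEEE Trans. Inf. Theory
{\bf 62}, 5281 (2016); arXiv:1301.5676.

\bibitem{Guerra} F.~Guerra, Commun. Math. Phys. {\bf 233}, 1 (2003).

\bibitem{FL} S.~Franz and M.~Leone, J. Stat. Phys. {\bf 111}, 535 (2003);
S.~Franz, M.~Leone and F.~L. Toninelli, cond-mat/0307367.

\bibitem{BM} J.~Barbier and N.~Macris, arXiv:1705.02780; J.~Barbier, C.~L. Chan
and N.~Macris, arXiv:1806.05121.

\bibitem{Pin} A.~Montanari, Eur. Trans. Telecommun. {\bf 19}, 385 (2008);
A.~Coja-Oghlan, F.~Krzakala, W.~Perkins and L.~Zdeborov\'a, Adv. Math.
{\bf 333}, 694 (2018).

\bibitem{Talagrand} M.~Talagrand, J. Stat. Phys. {\bf 126}, 837 (2007).

\bibitem{McKay} B.~D. McKay, Congr. Numer. {\bf 33}, 213 (1981).

\bibitem{Hetherington} J.~H. Hetherington, J. Low Temp. Phys. {\bf 66}, 145
(1987).

\bibitem{KYMP} S.~Kumar, A.~J. Young, N.~Macris and H.~D. Pfister, IEEE Trans.
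Inf. Theory {\bf 60}, 7389 (2014).

\end{thebibliography}
\end{document}
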